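\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sed}{\mathscr{C}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{The complexity of sedentariness in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cayley graph, Quantum walk, Sedentary vertex, Circulant graph, Existential theory of the reals}
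\subjclass[2020]{Primary 05C50; Secondary 05C25, 68Q17, 81P45}

\begin{abstract}
A graph with adjacency matrix $A$ is sedentary if the diagonal entries of $\exp(\ii tA)$ stay bounded away from zero. Meagher, Monterde and Nguyen proved that every integral Cayley graph of odd order is sedentary. We study the problem without the integrality assumption. We prove that deciding whether a graph is sedentary is complete for the universal theory of the reals, and that this is already the case for unweighted Cayley graphs on the odd order abelian groups $\Z_{5pq}\times\Z_q$, where $p$ and $q$ are primes. In particular, these sedentary graphs have no characterization that can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}=\ER$. The sedentariness of such a graph can be positive and yet doubly exponentially small in a power of its order, and we prove a doubly exponential lower bound for all graphs. Cyclic groups of the same orders behave in the opposite way. Whenever $\varphi(n)>3n/4$, we show that the circulant graph on $\Z_n$ with connection set $S$ is sedentary if and only if $\sum_{s\in S}e^{2\pi\ii s/n}$ is an integer. As an application, a circulant graph whose order is a power of a prime $p\geq5$ is sedentary if and only if it has twins.
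\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All graphs in this paper are finite, simple and unweighted. Let $\Gamma$ be a graph on $n$ vertices with adjacency matrix $A$. The \emph{continuous quantum walk} on $\Gamma$ has transition matrix
\[
U(t)=e^{\ii tA},\qquad t\in\R.
\]
The \emph{sedentariness} of a vertex $u$ is the number
\[
\sed=\inf_{t>0}|U(t)_{u,u}|,
\]
and $u$ is \emph{sedentary} if $\sed>0$. We call $\Gamma$ \emph{sedentary} if all of its vertices are. A walk started at a sedentary vertex never leaves it completely, so such a vertex takes no part in perfect or pretty good state transfer. The notion goes back to Godsil \cite{Godsil}, and the definition above is due to Monterde \cite{Mon1}.

The basic problem is to determine which graphs are sedentary. Answers are known for twin vertices \cite{Mon2} and for several classes of bipartite graphs \cite{MM}. Meagher, Monterde and Nguyen \cite{MMN} took up the problem for Cayley graphs. They solved it for vertex-transitive graphs with twins, and reduced it for integral walk-regular graphs to the location of the roots of one polynomial \cite[Theorems 7.10 and 5.7]{MMN}. Their main application is that an integral Cayley graph of odd order is always sedentary, with $\sed\geq n^{-O(n)}$ \cite[Theorems 6.3 and 5.18]{MMN}. One may hope for a criterion that covers all Cayley graphs, or at least those on abelian groups of odd order. There is a precedent, since perfect state transfer can be recognized in polynomial time in every graph \cite{CG}.

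Our main result is that no efficient criterion exists, unless $\mathrm{P}=\mathrm{NP}=\ER$. Recognizing the Cayley graphs on $\Z_{5pq}\times\Z_q$ that are not sedentary is exactly as hard as deciding whether a system of polynomial equations has a real solution. The input here is the full adjacency matrix, so the difficulty does not come from a succinct description of the group. We are not aware of any earlier hardness result for sedentariness. There is only one other abelian group of order $5pq^2$, the cyclic one, and for it we give a complete classification.

The paper is arranged as follows. In Section~\ref{sec:pre}, we replace the time $t$ by a point of a torus and recall the complexity classes that we need. In Section~\ref{sec:upper}, we show that sedentariness of arbitrary graphs belongs to the class $\AR$, and that a positive $\sed$ is at least doubly exponentially small (Theorem~\ref{thm:upper}). In Section~\ref{sec:spread}, we construct Cayley graphs whose sedentariness is governed by a prescribed sum of cosines (Proposition~\ref{prop:spread}). In Section~\ref{sec:enc}, we show that these sums can imitate any integer polynomial of degree four (Theorem~\ref{thm:realize}). In Section~\ref{sec:hard}, we deduce that sedentariness is $\AR$-complete (Theorem~\ref{thm:main}), and that doubly exponentially small values of $\sed$ do occur (Theorem~\ref{thm:tiny}). In Section~\ref{sec:circ}, we classify the sedentary circulant graphs of every order $n$ with $\varphi(n)>3n/4$ (Theorem~\ref{thm:circ}) and treat prime power orders (Corollary~\ref{cor:pp}). Section~\ref{sec:fut} contains open problems.

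\section{Preliminaries}\label{sec:pre}

Let $\lambda_1\geq\cdots\geq\lambda_n$ be the eigenvalues of $\Gamma$, and let $V$ be an orthogonal matrix whose $j$th column is an eigenvector for $\lambda_j$. Let $\K\subset\R$ be a number field containing the eigenvalues. For a vertex $u$ and a $\Q$-linear map $f:\K\to\R$, we put
\[
U_u(f)=\sum_{j=1}^n V_{u,j}^2\,e^{\ii f(\lambda_j)}.
\]
The map $f(\alpha)=t\alpha$ gives $U_u(f)=U(t)_{u,u}$. The following use of Kronecker's theorem is standard, and it was developed for quantum walks by Coutinho, Baptista, Godsil, Spier and Werner \cite{CBGSW}.

\begin{lem}\label{lem:torus}
We have $\sed=\min_f|U_u(f)|$. Thus $u$ is sedentary if and only if $U_u(f)\neq0$ for every $\Q$-linear map $f:\K\to\R$.
\end{lem}

\begin{proof}
Let $\beta_1,\ldots,\beta_d$ be a $\Z$-basis of the additive group generated by the eigenvalues. Then $U_u(f)$ is a continuous function of the point $(f(\beta_1),\ldots,f(\beta_d))\in(\R/2\pi\Z)^d$. The $\beta_i$ are linearly independent over $\Q$. Hence every point of this compact torus arises from some $f$, and by Kronecker's theorem the points $(t\beta_1,\ldots,t\beta_d)$ with $t>0$ are dense in it.
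\end{proof}

A graph is \emph{walk-regular} if every power of $A$ has constant diagonal. In that case the spectral idempotents have constant diagonal too, and so
\begin{equation}\label{eq:wr}
U_u(f)=\frac1n\sum_{j=1}^ne^{\ii f(\lambda_j)}
\end{equation}
for every $u$. This is a version in several variables of the necklace function of \cite{MMN}.

Let $G$ be a finite abelian group, and let $S=-S$ be a subset of $G\setminus\{0\}$. The \emph{Cayley graph} $\Gamma(G,S)$ has vertex set $G$, with $a$ adjacent to $b$ when $b-a\in S$. It is walk-regular, and its eigenvalues are the sums $\sum_{s\in S}\chi(s)$, where $\chi$ runs over the characters of $G$. It is a \emph{circulant graph} if $G$ is cyclic. Two distinct vertices are \emph{twins} if they have the same neighbors apart from each other.

The class $\ER$ consists of the decision problems that reduce in polynomial time to the truth of an existential sentence about real numbers, built from polynomial equations and inequalities with integer coefficients; see \cite{SS}. The complements of these problems form the class $\AR$. It is known that $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$, the second inclusion being due to Canny \cite{Canny}. We use two published results.

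\begin{thm}[\cite{AAM}]\label{thm:etr}
The following problem, called \textup{ETR-INV}, is $\ER$-complete. Given a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$, decide whether it has a solution with all variables in $[1/2,2]$.
\end{thm}

The next statement is the quadratic case of \cite[Theorem 1]{JPT}.

\begin{thm}\label{thm:jpt}
Let $T\subset\R^N$, where $N\geq2$, be a compact set defined by $M$ polynomial equations and weak inequalities, and let $g$ be a further polynomial. Suppose that all these polynomials have degree at most two and integer coefficients of absolute value at most $H$. If $\min_Tg\neq0$, then
\[
|\min\nolimits_Tg|\geq\big(2^{4+N/2}\max\{H,2N+2M\}\big)^{-N4^N}.
\]
\end{thm}

\section{Arbitrary graphs}\label{sec:upper}

In \cite{CBGSW}, the torus of Lemma~\ref{lem:torus} is computed in time polynomial in the degree of the splitting field, which may be exponential in $n$. We avoid the splitting field by using the trace form.

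\begin{lem}\label{lem:gram}
From $A$ one can compute in polynomial time an integer $n\times n$ matrix $B$ such that the vectors $(f(\lambda_1),\ldots,f(\lambda_n))^T$ are exactly the vectors $Bx$ with $x\in\R^n$.
\end{lem}

\begin{proof}
Let $\K$ be the splitting field of the characteristic polynomial, and put $\tau(\alpha)=\operatorname{Tr}_{\K/\Q}(\alpha)/[\K:\Q]$. As $\K$ is totally real, the form $\tau(\alpha\beta)$ is positive definite. It is therefore nondegenerate on the rational span of the eigenvalues. So the $\Q$-linear maps from this span to $\R$ are the maps $\alpha\mapsto\sum_kx_k\tau(\alpha\lambda_k)$ with $x\in\R^n$. We may take for $B$ any nonzero integral multiple of the rational matrix $(\tau(\lambda_j\lambda_k))$.

Now $\tau(\lambda_j\lambda_k)$ is the mean of the roots of the minimal polynomial of $\lambda_j\lambda_k$. This polynomial is a factor of $\det(xI-A\otimes A)$, which can be factored over $\Q$ in polynomial time \cite{LLL}. Distinct roots of $\det(xI-A\otimes A)$ are at distance at least $2^{-n^{O(1)}}$, so approximations to polynomially many bits identify the correct factor.
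\end{proof}

\begin{thm}\label{thm:upper}
Deciding whether a given vertex, or a given graph, is sedentary belongs to $\AR$. Moreover, there is an absolute constant $C$ such that every sedentary vertex in a graph on $n\geq2$ vertices satisfies $\sed\geq2^{-2^{n^C}}$.
\end{thm}

\begin{proof}
Take as unknowns a real matrix $V$, a real diagonal matrix $\Lambda$, and complex numbers $\omega_k$, $z_j$ and $z$. Impose the conditions
\[
V^TV=I,\quad AV=V\Lambda,\quad \Lambda_{1,1}\geq\cdots\geq\Lambda_{n,n},\quad |\omega_k|^2=1,\quad z_j=\prod_k\omega_k^{B_{j,k}},\quad z=\sum_jV_{u,j}^2z_j.
\]
By Lemmas~\ref{lem:torus} and~\ref{lem:gram}, the minimum of $|z|^2$ under these conditions is $\sed^2$. We split complex numbers into real and imaginary parts, write $\overline{\omega_k}$ for $\omega_k^{-1}$, compute powers by repeated squaring, and introduce a variable for each intermediate result. This gives $n^{O(1)}$ conditions of degree at most two, with bounded integer coefficients, in $n^{O(1)}$ real variables. They define a compact set, so Theorem~\ref{thm:jpt} gives the lower bound. Adding the equation $z=0$ gives an existential sentence that is true if and only if $u$ is not sedentary. For the whole graph, take the disjunction over $u$.
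\end{proof}

\section{Cayley graphs from spreads}\label{sec:spread}

In this section, $p$ and $q$ are primes with $5<p<q$. We put
\[
m=\frac{p-1}2,\qquad r=\frac{q+1}2,\qquad k=q^2-1.
\]
For $I\subseteq\Z_m$ and $y\in\R^{\Z_m}$, we write $y_I=\sum_{a\in I}y_a$ and
\[
g_I(y)=\sum_{j\in\Z_m}\cos(y_{I+j}).
\]
Given any list $I_1,\ldots,I_r$ of subsets of $\Z_m$, we construct a Cayley graph whose sedentariness is controlled by $\sum_ig_{I_i}$. We attach different data to the $q+1$ lines through the origin of $\Z_q^2$. This device is familiar from the difference sets of McFarland \cite{McF} and Dillon \cite{Dillon}.

\subsection{The construction and its spectrum}

Fix a primitive root $\gamma$ modulo $p$, and let $B(I)=\{\pm\gamma^a:a\in I\}\subset\Z_p$.

\begin{definition}\label{def:graph}
Assign the $2r$ sets $B(I_i)$ and $\Z_p\setminus B(I_i)$, for $1\leq i\leq r$, to the $q+1$ lines $\ell$ of $\Z_q^2$, one set $B_\ell$ to each line. Let $G=\Z_5\times\Z_p\times\Z_q^2\cong\Z_{5pq}\times\Z_q$, and put
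\[
T_\ell=\big(\{\pm1\}\times B_\ell\big)\cup\big(\{\pm2\}\times(\Z_p\setminus B_\ell)\big),\qquad S=\bigcup_\ell T_\ell\times(\ell\setminus\{0\}).
\]
We write $\Gamma(I_1,\ldots,I_r)$ for $\Gamma(G,S)$.
\end{definition}

Clearly $S=-S$ and $0\notin S$. The graph has $n=5pq^2$ vertices. It is connected, because $|S|=2pk$ exceeds the order of every proper subgroup of $G$.

\begin{lem}\label{lem:spec}
As $f$ varies, $nU_u(f)$ takes exactly the values
\[
(p-1)(q^2+4)+16(q-1)\sum_{i=1}^rg_{I_i}(y)+J(\theta,\delta(y)),\qquad y\in\R^{\Z_m},\ \theta\in\R,
\]
where
\[
J(\theta,\delta)=e^{4\ii k\theta}+4e^{-\ii k\theta}+k\big(e^{-4\ii\theta}+4\delta e^{\ii\theta}\big),\qquad
\delta(y)=\frac1r\sum_{i=1}^r\cos\Big(\frac{4|I_i|-p}2\sum_jy_j\Big).
\]
\end{lem}

\begin{proof}
Let $\chi$ be the quadratic character modulo $5$. Let $\epsilon_\ell:\Z_p\to\{\pm1\}$ be equal to $1$ precisely on $B_\ell$. The indicator function of $T_\ell$ is $(a,b)\mapsto\frac12\big(\chi(a)^2+\chi(a)\epsilon_\ell(b)\big)$, and $\sum_\ell\epsilon_\ell=0$.

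Let $(\psi,\xi,\eta)$ be a character of $\Z_5\times\Z_p\times\Z_q^2$. The sums $\sum_a\chi(a)^2\psi(a)$ and $\sum_a\chi(a)\psi(a)$ are $4$ and $0$ if $\psi=1$. Otherwise they are $-1$ and $\pm\sqrt5$, each sign occurring for two characters $\psi$. The sum of $\eta$ over $\ell\setminus\{0\}$ is $q-1$ if $\eta$ is trivial on $\ell$, and $-1$ otherwise. Each $\eta\neq1$ is trivial on exactly one line $\ell(\eta)$, and each line arises from $q-1$ characters. Since $\sum_\ell\epsilon_\ell=0$, the terms involving the $\epsilon_\ell$ contribute nothing to the eigenvalue if $\psi=1$ or $\eta=1$. Otherwise they contribute
\[
\pm\frac{\sqrt5\,q}2\sum_{b\in\Z_p}\epsilon_{\ell(\eta)}(b)\xi(b).
\]
The terms involving $\chi^2$ contribute only if $\xi=1$. With $c_j=2\cos(2\pi\gamma^j/p)$ for $j\in\Z_m$, we obtain the following spectrum.
\[
\begin{array}{l|l|l}
\text{characters}&\text{eigenvalue}&\text{number of characters}\\ \hline
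\xi=1,\ \psi=1,\ \eta=1&2pk&1\\
\xi=1,\ \psi\neq1,\ \eta=1&-pk/2&4\\
\xi=1,\ \psi=1,\ \eta\neq1&-2p&k\\
\xi=1,\ \psi\neq1,\ \eta\neq1&p/2\pm\sqrt5\,q(4|I_i|-p)/2&4(q-1)\text{ for each $i$ and sign}\\
\xi\neq1,\ \psi=1\text{ or }\eta=1&0&(p-1)(q^2+4)\\
\xi\neq1,\ \psi\neq1,\ \eta\neq1&\pm\sqrt5\,q\sum_{a\in I_i}c_{a+j}&8(q-1)\text{ for each $i$, $j$ and sign}
\end{array}
\]
The $c_j$ form a basis of the real subfield of the $p$th cyclotomic field, which does not contain $\sqrt5$. Hence $\theta=f(p/2)$ and $y_j=f(\sqrt5\,qc_j)$ can be prescribed arbitrarily. As $\sum_jc_j=-1$, we have $f(\sqrt5\,q)=-\sum_jy_j$. Substituting the table into \eqref{eq:wr} gives the result.
\end{proof}

\subsection{The contribution of the exceptional characters}

Only the term $J$ in Lemma~\ref{lem:spec} can fail to be real. For our purposes it is not enough to estimate it, and we need its least real value exactly.

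\begin{lem}\label{lem:J}
Let $\delta\in[-1,1]$. If $J(\theta,\delta)$ is real, then $J(\theta,\delta)\geq5-3k$. Moreover, $J(\pi,1)=5-3k$.
\end{lem}

\begin{proof}
Note that $k$ is even and $k\geq100$. The value of $J(\pi,1)$ is immediate. Since $J(\theta+\pi,-\delta)=J(\theta,\delta)$ and $J(-\theta,\delta)=\overline{J(\theta,\delta)}$, we may assume that $0\leq\theta\leq\pi/2$. Suppose that $J$ is real and $J<5-3k$. Then $\theta\neq0$, because $J(0,\delta)=5+k+4k\delta$. Taking real parts gives $\cos4\theta+4\delta\cos\theta<-3+10/k$, and so $4\delta<-1.9$. Now
\[
\im J=(\sin4k\theta-4\sin k\theta)-kb,\qquad\text{where } b=\sin4\theta+4|\delta|\sin\theta.
\]
If $\theta\leq\pi/k$, then the bracket is at most $0$ and $b>0$. If $\pi/k<\theta\leq\pi/4$, then $\sin\theta\geq0.9\,\theta$, and so $kb\geq1.71\pi>5$. If $\theta>\pi/4$, then $b\geq-1+1.9/\sqrt2>0.3$, and again $kb>5$. As the bracket never exceeds $5$, we get $\im J<0$ in all three cases, a contradiction.
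\end{proof}

We now define
\begin{equation}\label{eq:Phi}
\Phi(y)=\sum_{i=1}^rg_{I_i}(y)+\kappa,\qquad\text{where }\kappa=\frac{(p-4)q^2+4p+4}{16(q-1)}.
\end{equation}

\begin{prop}\label{prop:spread}
Let $\Gamma=\Gamma(I_1,\ldots,I_r)$. The following hold.
\begin{enumerate}
\item If $\Phi(y)>0$ for all $y\in\R^{\Z_m}$, then $\Gamma$ is sedentary.
\item If $\sum_jy_j\in4\pi\Z$, then $\sed\leq16(q-1)|\Phi(y)|/n$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:spec} and the choice of $\kappa$, we have
\[
nU_u(f)=16(q-1)\Phi(y)+J(\theta,\delta(y))-(5-3k).
\]
If this vanishes, then $J$ is real, and Lemma~\ref{lem:J} gives $\Phi(y)\leq0$. So (1) follows from Lemma~\ref{lem:torus}. In (2) we have $\delta(y)=1$, and we take $\theta=\pi$.
\end{proof}

\section{Encoding polynomials}\label{sec:enc}

The function $\Phi$ is restricted in three ways. Its frequencies are $01$-vectors and its coefficients are positive; it is invariant under cyclic shifts of $y$; and its constant term is dictated by $p$ and $q$. We deal with these restrictions in turn. We write $\|P\|$ for the sum of the absolute values of the coefficients of a polynomial or Laurent polynomial $P$. Note that $\|PQ\|\leq\|P\|\,\|Q\|$.

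\subsection{Frequencies and signs}

From now on, $p\equiv1\pmod{48}$, so that $m=12h$ with $h$ even. For $x\in\R^{\Z_h}$, let $\bar x\in\R^{\Z_m}$ be its periodic extension, and let $\sigma(x)=\sum_ix_i$. Put $H=\{0,1,\ldots,h-1\}\subset\Z_m$ and
\[
\Pi(y)=g_H(y)+m=\sum_{j\in\Z_m}\big(1+\cos(y_j+\cdots+y_{j+h-1})\big).
\]
Then $\Pi\geq0$, and $\Pi(\bar x)=0$ whenever $\sigma(x)\equiv\pi\pmod{2\pi}$. We will use a large multiple of $\Pi$ to hold $y$ near such points. The important feature of the next lemma is that the error is of order $\Pi$, rather than $\sqrt\Pi$.

\begin{lem}\label{lem:lift}
Let $R(x)=\sum_aR_a\cos(a\cdot x)$, where $a$ runs over $\{-4,\ldots,4\}^{\Z_h}$ and $R_a\in\Z$. Suppose that $R$ is invariant under cyclic shifts of $x$, and let $L=\sum_a|R_a|$. Then one can write down a list of $2L$ subsets of $\Z_m$ such that the sum $W$ of the corresponding functions $g_I$ has the following properties.
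\begin{enumerate}
\item If $\sigma(x)\equiv\pi\pmod{2\pi}$, then $W(\bar x)=2mR(x)$.
\item For every $y\in\R^{\Z_m}$ there is an $x\in\R^{\Z_h}$ with $|W(y)-2mR(x)|\leq30Lm^4\,\Pi(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in\{0,\ldots,12\}^{\Z_h}$, choose a set $I(w)\subseteq\Z_m$ with exactly $w_i$ elements congruent to $i$ modulo $h$. Writing $x^{(j)}=(x_{i+j})_i$, we have
\[
g_{I(w)}(\bar x)=12\sum_{j\in\Z_h}\cos(w\cdot x^{(j)}).
\]
Let $t_a=4$ if $R_a>0$, and $t_a=5$ otherwise. Our list consists of $|R_a|$ copies of $I(t_a\mathbf1+a)$ and $|R_a|$ copies of $I(t_a\mathbf1-a)$ for each $a$, where $\mathbf 1$ is the all-ones vector. Then
\[
W(\bar x)=24\sum_a|R_a|\cos(t_a\sigma(x))\sum_{j\in\Z_h}\cos(a\cdot x^{(j)}).
\]
If $\sigma(x)\equiv\pi$, this equals $24\sum_jR(x^{(j)})=2mR(x)$, which proves (1). More generally, if $\sigma(x)\equiv\pi+\varepsilon$, then $|\cos(t_a\sigma(x))-\cos(t_a\pi)|\leq25\varepsilon^2/2$, and so
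\begin{equation}\label{eq:eps}
|W(\bar x)-2mR(x)|\leq25Lm\varepsilon^2.
\end{equation}

To prove (2), choose $\varepsilon_j\in[-\pi,\pi]$ with $y_j+\cdots+y_{j+h-1}\equiv\pi+\varepsilon_j\pmod{2\pi}$, and put $E=\sum_j|\varepsilon_j|$. Since $1-\cos\varepsilon_j\geq\varepsilon_j^2/5$, the Cauchy--Schwarz inequality gives $E^2\leq5m\Pi(y)$. We have $y_{j+h}-y_j\equiv\varepsilon_{j+1}-\varepsilon_j$. Both $W$ and $\Pi$ have period $2\pi$ in each coordinate, so we may assume that this congruence is an equality for $0\leq j<m-h$. Then any two coordinates of $y$ whose indices are congruent modulo $h$ differ by at most $2E$.

Let $x_i$ be the mean of the twelve coordinates $y_j$ with $j\equiv i\pmod h$, and write $y=\bar x+e$. Then $|e_j|\leq2E$, and $e$ sums to zero on every residue class modulo $h$. For any $I\subseteq\Z_m$, Taylor's theorem gives
\[
\Big|g_I(y)-g_I(\bar x)+\sum_{j\in\Z_m}\sin(\bar x_{I+j})\,e_{I+j}\Big|\leq\frac m2(2mE)^2=2m^3E^2.
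\]
As $j$ runs over one residue class modulo $h$, the number $\bar x_{I+j}$ is constant and the numbers $e_{I+j}$ add up to zero. So the linear term vanishes, and $|W(y)-W(\bar x)|\leq4Lm^3E^2$. Finally, $\sigma(x)\equiv\pi+\varepsilon$ with $\varepsilon=\varepsilon_0-e_H$, and $|\varepsilon|\leq(2h+1)E\leq mE/4$. By \eqref{eq:eps}, the total error is at most $6Lm^3E^2\leq30Lm^4\Pi(y)$.
\end{proof}

\subsection{Shift invariance}

For $i\geq1$, define the shift-invariant function
\[
s_i(x)=4\sum_{j\in\Z_h}\cos x_j\cos x_{j+2i-1}.
\]
It is a Laurent polynomial in the variables $e^{\ii x_j}$ with integer coefficients and $\|s_i\|\leq4h$. Since $h$ is even, we have $2i-1\neq0$ in $\Z_h$, and so all its exponents lie in $\{-1,0,1\}$. The next lemma allows us to treat these functions as independent variables.

\begin{lem}\label{lem:free}
Suppose that $4N<h$. For every $z\in[-1,1]^N$, there is an $x\in\R^{\Z_h}$ such that $\sigma(x)\equiv\pi\pmod{2\pi}$ and $s_i(x)=z_i$ for $1\leq i\leq N$.
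\end{lem}

\begin{proof}
Let $x_0=0$, and choose $x_{2i-1}$ with $4\cos x_{2i-1}=z_i$ for $1\leq i\leq N$. Set all other coordinates equal to $\pi/2$, except for $x_{2N+1}$, which we choose so that $\sigma(x)\equiv\pi$. One of the indices $j$ and $j+2i-1$ is even, and $\cos x_j=0$ for all even $j\neq0$. Hence $s_i(x)=4\cos x_{2i-1}+4\cos x_{h-2i+1}$. The last term is zero, because $h-2i+1>2N+1$.
\end{proof}

\subsection{The constant term}

We will have to cancel a rational number whose denominator is larger than any coefficient that we can afford. We do this with a least squares problem.

\begin{lem}\label{lem:gadget}
Let $B\geq2$ and $0\leq a<B$ be integers. In time polynomial in $B$, one can find a polynomial $Q\in\Z[z_1,\ldots,z_M]$ of degree at most two, with $M=O(\log B)$ and $\|Q\|=O(\log B)$, whose minimum over $\R^M$ equals $a/B$ and is attained in $[-1,1]^M$.
\end{lem}

\begin{proof}
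By Lagrange's four-square theorem, and by adding four polynomials in disjoint sets of variables, we may assume that $a=\beta^2$ for an integer $\beta\geq0$. Write $B=\sum_{e=0}^Ed_e4^e$ with all $d_e\in\{1,2,3,4\}$. Let $b_1\leq\cdots\leq b_t$ be the list in which $2^e$ occurs $d_e$ times. Then
\[
t=O(\log B),\qquad\sum_ib_i^2=B,\qquad b_{i+1}/b_i\in\{1,2\},\qquad\sum_{j\leq i}b_j\leq8b_i.
\]
Since $\beta<\sqrt B<3\cdot2^E$, we can write $\beta=\sum_iv_ib_i$ with $v_i\in\{0,1,2\}$. For $1\leq i\leq t$, let
\[
F_i=v_i+16z_{i-1}-16\frac{b_{i+1}}{b_i}z_i,
\]
where the terms involving $z_0$ and $z_t$ are omitted, and put $Q=\sum_iF_i^2$. Then $\|Q\|=O(t)$. The identity $\sum_ib_iF_i=\beta$ and the Cauchy--Schwarz inequality give $Q\geq\beta^2/B$. Equality holds when $F_i=\beta b_i/B$ for all $i$, and this happens at
\[
z_i=\frac1{16b_{i+1}}\sum_{j\leq i}b_j\Big(v_j-\frac{\beta b_j}B\Big),\qquad1\leq i<t.
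\]
Since $0\leq\beta b_j/B\leq1$, this point satisfies $|z_i|\leq1$.
\end{proof}

\subsection{The realization theorem}

We can now prove the main result of this section.

\begin{thm}\label{thm:realize}
Let $P\in\Z[z_1,\ldots,z_N]$ have degree at most four. In time polynomial in $N+\|P\|$, one can construct primes $q>p\geq97$ and a connected Cayley graph $\Gamma$ on $\Z_{5pq}\times\Z_q$, with $O((N+\|P\|)^{21})$ vertices, such that the following hold.
\begin{enumerate}
\item If $P(z)>0$ for all $z\in\R^N$, then $\Gamma$ is sedentary.
\item $\sed\leq|P(z)|$ for every $z\in[-1,1]^N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=C_0(N+\|P\|)$, where $C_0$ is a sufficiently large absolute constant. By the prime number theorem for arithmetic progressions, there is a prime $p\equiv1\pmod{48}$ in $[X,2X]$. Choose also a prime $q\in[p^{10},2p^{10}]$.

The number $\kappa$ in \eqref{eq:Phi} depends only on $p$ and $q$. Let $D$ be the integer with $D\equiv r\pmod2$ and $0\leq Dm-\kappa<2m$, and put
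\[
\rho=\frac{Dm-\kappa}{2m}\in[0,1).
\]
We have $0<\kappa\leq(p-1)q^2/(16(q-1))\leq mq/7$, and so $0<D\leq q/7+2$. The number $\rho$ is a fraction with denominator $32m(q-1)\leq p^{12}$. By Lemma~\ref{lem:gadget}, there is a polynomial $Q$ in $M$ variables with minimum $\rho$, where $M$ and $\|Q\|$ are $O(\log p)$. Since $C_0$ is large, we have $4(N+M)<h$ and $\|P\|+\|Q\|\leq p$. Define
\[
R(x)=P\big(s_1(x),\ldots,s_N(x)\big)+Q\big(s_{N+1}(x),\ldots,s_{N+M}(x)\big).
\]
This is a real-valued, shift-invariant Laurent polynomial in the $e^{\ii x_j}$, with integer coefficients and with exponents in $[-4,4]$. So it has the form required in Lemma~\ref{lem:lift}, with $L\leq p(4h)^4\leq p^5$. Put
\[
\mu=\frac{r+D}2-L,\qquad\nu=\frac{r-D}2-L.
\]
These are integers with $\mu\geq q/4-L\geq30Lm^4$ and $\nu\geq q/6-L\geq0$. Let $I_1,\ldots,I_r$ consist of the $2L$ sets from Lemma~\ref{lem:lift}, together with $\mu$ copies of $H$ and $\nu$ copies of the empty set. Let $\Gamma=\Gamma(I_1,\ldots,I_r)$. It has $5pq^2=O(p^{21})$ vertices, and every step of its construction takes time polynomial in $p$. Since $g_H=\Pi-m$ and $g_\varnothing=m$, we have
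\[
\Phi=W+\mu\Pi-Dm+\kappa=W+\mu\Pi-2m\rho.
\]

Suppose that $P>0$ on $\R^N$. Then $R(x)>\rho$ for all $x$. Given $y$, take $x$ as in Lemma~\ref{lem:lift}(2). Then
\[
\Phi(y)\geq2m(R(x)-\rho)+(\mu-30Lm^4)\Pi(y)>0,
\]
and $\Gamma$ is sedentary by Proposition~\ref{prop:spread}(1).

Now let $z\in[-1,1]^N$, and let $z'\in[-1,1]^M$ be a minimizer of $Q$. Applying Lemma~\ref{lem:free} to $(z,z')$ gives an $x$ with $\sigma(x)\equiv\pi\pmod{2\pi}$ and $R(x)=P(z)+\rho$. For $y=\bar x$ we have $\Pi(y)=0$, and so $\Phi(y)=2mP(z)$ by Lemma~\ref{lem:lift}(1). Moreover, $\sum_jy_j=12\sigma(x)\in4\pi\Z$. Proposition~\ref{prop:spread}(2) gives $\sed\leq32m(q-1)|P(z)|/(5pq^2)\leq|P(z)|$.
\end{proof}

\section{Hardness of sedentariness}\label{sec:hard}

We are ready for the main result of the paper.

\begin{thm}\label{thm:main}
Deciding whether a graph, given by its adjacency matrix, is sedentary is $\AR$-complete. The problem remains $\AR$-complete for connected Cayley graphs on the groups $\Z_{5pq}\times\Z_q$, where $q>p\geq97$ are primes, even if the group and the connection set are supplied.
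\end{thm}

\begin{proof}
Membership is Theorem~\ref{thm:upper}. For hardness, take an instance of ETR-INV in variables $x_i$. Substitute $x_i=(5+3z_i)/4$, clear denominators, and add the equations $z_i^2+(z_i')^2=1$ in new variables $z_i'$. Move all terms of each equation to one side, and let $P$ be the sum of the squares of the resulting polynomials. Then $P$ is a nonnegative integer polynomial of degree at most four, and $\|P\|$ is linear in the size of the instance. Its real zeros lie in the cube $[-1,1]^N$, and it has one if and only if the instance has a solution. By Theorem~\ref{thm:realize}, the graph constructed from $P$ is sedentary if and only if the instance has no solution. Theorem~\ref{thm:etr} completes the proof.
\end{proof}

\begin{cor}
Consider Cayley graphs on abelian groups of odd order with two generators.
\begin{enumerate}
\item If the sedentary ones can be recognized in polynomial time, then $\mathrm{P}=\mathrm{NP}=\ER$.
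\item If sedentariness always has a certificate of polynomial size that can be checked in polynomial time, then $\mathrm{coNP}=\mathrm{NP}=\ER$.
\item If the failure of sedentariness always has such a certificate, then $\mathrm{NP}=\ER$.
\end{enumerate}
\end{cor}

Our next result is unconditional. It shows that the bound $\sed\geq n^{-O(n)}$, proved in \cite{MMN} for integral Cayley graphs of odd order, has no singly exponential analogue without integrality. It also shows that the bound in Theorem~\ref{thm:upper} is best possible up to the value of $C$.

\begin{thm}\label{thm:tiny}
There is a constant $c>0$ such that, for infinitely many odd $n$, some connected Cayley graph on an abelian group of order $n$ satisfies
\[
0<\sed\leq2^{-2^{cn^{1/21}}}.
\]
\end{thm}

\begin{proof}
We use the usual repeated squaring example. Let
\[
P=(2z_1-1)^2+\sum_{i=1}^{N-1}(z_{i+1}-z_i^2)^2+z_N^2.
\]
This polynomial has no real zero, and it takes the value $2^{-2^N}$ at the point $z_i=2^{-2^{i-1}}$. As $\|P\|=O(N)$, Theorem~\ref{thm:realize} gives a sedentary graph with $n=O(N^{21})$ and $\sed\leq2^{-2^N}$.
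\end{proof}

\section{Circulant graphs}\label{sec:circ}

The construction above relies on a spectrum made up of many Galois orbits of small weight. In a circulant graph whose order has no small prime factors, one orbit often dominates. We show that this orbit then decides sedentariness.

\subsection{A dominant Galois orbit}

If $U(t)_{u,u}$ is real, then a change of sign rules out sedentariness. This is used for bipartite graphs in \cite{MM}. For complex values we replace it by the one-dimensional Borsuk--Ulam argument. The curves traced by the walk on cycles of prime length were studied in \cite{CBGSW}.

\begin{thm}\label{thm:orbit}
Let $\Gamma$ be a walk-regular graph on $n$ vertices whose eigenvalues lie in a real abelian number field $\K$. Let $\lambda$ be an irrational eigenvalue, and let $wn$ be the total multiplicity of the algebraic conjugates of $\lambda$, including $\lambda$ itself. Then $\Gamma$ is not sedentary in each of the following cases.
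\begin{enumerate}
\item $w>3/4$.
\item $w\geq1/2$, and $[\K:\Q]$ is a power of two.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal G=\operatorname{Gal}(\K/\Q)$. The function $\tau\mapsto\tau\lambda$ on $\mathcal G$ is not constant, so $\sum_\tau\overline{\psi(\tau)}\,\tau\lambda\neq0$ for some nontrivial character $\psi$ of $\mathcal G$. Let $d\geq2$ be the order of $\psi$, and let $\Omega=\psi(\mathcal G)$ be the group of $d$th roots of unity. A suitable multiple of $\alpha\mapsto\sum_\tau\overline{\psi(\tau)}\,\tau\alpha$ is a $\Q$-linear map $\Psi:\K\to\K(\Omega)$ with
\[
\Psi(\lambda)=1,\qquad\Psi(\tau\alpha)=\psi(\tau)\Psi(\alpha).
\]
The spectrum is invariant under $\mathcal G$. So, by \eqref{eq:wr}, every $\Q$-linear map $g:\K(\Omega)\to\R$ satisfies
\begin{equation}\label{eq:dom}
\Big|U_u(g\circ\Psi)-\frac wd\sum_{\omega\in\Omega}e^{\ii g(\omega)}\Big|\leq1-w.
\end{equation}
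If $d$ is even, then $\psi(\tau)=-1$ for some $\tau$. Composing with $\tau$ changes the sign of $g\circ\Psi$ and preserves $U_u(g\circ\Psi)$, so this number is real. It equals $1$ at $g=0$. Thus for even $d$ it suffices, by continuity and Lemma~\ref{lem:torus}, to find a $g$ with $U_u(g\circ\Psi)\leq0$.

In case (2), $d$ is a power of two. Then $\Omega$ consists of $d/2$ linearly independent numbers and their negatives. So we can choose $g$ with $g(\omega)=\pm\pi$ for all $\omega\in\Omega$, and \eqref{eq:dom} gives $U_u(g\circ\Psi)\leq1-2w\leq0$.

In case (1), we use the maps $g_z(\alpha)=\re(\bar z\alpha)$ for $z\in\C$. Put
\[
F(z)=U_u(g_z\circ\Psi),\qquad h_d(z)=\frac1d\sum_{\omega\in\Omega}\cos(\re(\bar z\omega)).
\]
Since $w>3/4$, it follows from \eqref{eq:dom} that $\re F(z)<0$ whenever $h_d(z)\leq-1/3$. Let $J_l$ denote the Bessel functions. The mean of $h_d$ on the circle $|z|=4$ is $J_0(4)<-0.39$. This settles the case when $d$ is even.

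Let $d$ be odd. We claim that $h_d\leq-1/3$ on some closed curve $\Sigma$ with $\Sigma=-\Sigma$. If $d=3$, then the three numbers $a_\omega=\re(\bar z\omega)$ sum to zero, and we let $\Sigma$ be the hexagon $\max_\omega|a_\omega|=\pi$. On $\Sigma$, one of the three cosines is $-1$ and the other two cancel, so $h_3=-1/3$. If $d\geq5$, we let $\Sigma$ be the circle $|z|=4$. We average the expansion
\[
\cos(4\cos\vartheta)=J_0(4)+2\sum_{l\geq1}(-1)^lJ_{2l}(4)\cos(2l\vartheta)
\]
over rotations by $\Omega$. Only the terms with $d\mid l$ survive. Since $|J_{2l}(4)|\leq4^l/(2l)!$, we get
\[
h_d\leq J_0(4)+2\sum_{l\geq5}\frac{4^l}{(2l)!}<-\frac13
\]
on $\Sigma$. This proves the claim.

Suppose now that $F$ has no zero in $\C$. Then $F=|F|e^{\ii v}$ for a continuous function $v:\C\to\R$ with $v(0)=0$. Since $F(-z)=\overline{F(z)}$, the function $v$ is odd. As $\Sigma$ is connected and symmetric, $v$ vanishes at some point of $\Sigma$. At this point $F>0$, which contradicts $\re F<0$ on $\Sigma$. So $F$ has a zero, and Lemma~\ref{lem:torus} applies.
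\end{proof}

\subsection{Classification}

We write $\varphi$ for Euler's function.

\begin{thm}\label{thm:circ}
Suppose that $\varphi(n)>3n/4$. Then $\Gamma(\Z_n,S)$ is sedentary if and only if
\[
\lambda=\sum_{s\in S}e^{2\pi\ii s/n}
\]
is an integer. In that case, $\sed\geq2\varphi(n)/n-1>1/2$.
\end{thm}

\begin{proof}
The eigenvalues lie in the real subfield of the $n$th cyclotomic field. Those belonging to the $\varphi(n)$ faithful characters are the conjugates of $\lambda$. If $\lambda$ is not an integer, then it is irrational, and Theorem~\ref{thm:orbit}(1) applies. If $\lambda$ is an integer, then it has multiplicity at least $\varphi(n)$. The bound then follows from \eqref{eq:wr} and the triangle inequality, as in \cite[Corollary 4.6]{MMN}.
\end{proof}

\begin{rem}
Let $q>p\geq97$ be primes and $n=5pq^2$. Then $\varphi(n)>3n/4$, and there are exactly two abelian groups of order $n$. On the cyclic one, sedentariness is decided by a single eigenvalue, and $\sed$ is either $0$ or larger than $1/2$. On the other one, sedentariness is $\AR$-complete as $p$ and $q$ vary, and $\sed$ can be doubly exponentially small.
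\end{rem}

For prime power orders, the criterion becomes combinatorial.

\begin{cor}\label{cor:pp}
Let $\Gamma$ be a circulant graph of order $n=p^a$, where $p$ is prime and $a\geq1$.
\begin{enumerate}
\item If $p\geq5$, then $\Gamma$ is sedentary if and only if it has twins.
\item If $p=2$ and $\Gamma$ is sedentary, then $\Gamma$ has twins.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Gamma=\Gamma(\Z_n,S)$, and let $\lambda$ be as in Theorem~\ref{thm:circ}. Suppose that $\Gamma$ is sedentary. Then $\lambda\in\Z$, by Theorem~\ref{thm:circ} if $p\geq5$ and by Theorem~\ref{thm:orbit}(2) if $p=2$. So the polynomial $\sum_{s\in S}x^s-\lambda$, of degree less than $n$, is divisible by the cyclotomic polynomial $\sum_{i=0}^{p-1}x^{in/p}$. Its coefficients are therefore constant on the cosets of the subgroup $H$ of order $p$. Thus $S\setminus H$ is a union of cosets of $H$, and $S\cap H$ is either empty or $H\setminus\{0\}$. The elements of $H$ are then pairwise twins.

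Conversely, if $u$ and $v$ are twins, then $\mathbf e_u-\mathbf e_v$ is an eigenvector with eigenvalue $0$ or $-1$. It is not orthogonal to the $\lambda$-eigenvector $(e^{2\pi\ii j/n})_j$. Hence $\lambda\in\{0,-1\}$, and for $p\geq5$ Theorem~\ref{thm:circ} shows that $\Gamma$ is sedentary.
\end{proof}

The sedentary vertex-transitive graphs with twins are determined in \cite[Theorem 7.10]{MMN}, so Corollary~\ref{cor:pp}(2) completes the classification for orders $2^a$. Also, every vertex-transitive graph of prime order is a circulant graph \cite{Turner}. Taking $a=1$ in the proof above gives our last result.

\begin{cor}
A vertex-transitive graph of prime order $p\geq5$ with at least one edge is sedentary if and only if it is complete.
\end{cor}

\section{Future work}\label{sec:fut}

We have determined the complexity of sedentariness, both for arbitrary graphs and for Cayley graphs on abelian groups with two generators. For cyclic groups our results are partial, and several questions remain.

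Can sedentary circulant graphs of all orders be recognized in polynomial time? Theorem~\ref{thm:circ} needs some restriction on $n$, as $K_2$ shows, but we do not know whether the constant $3/4$ can be lowered for odd $n$. The first open case is that of the powers of $3$. Must a sedentary circulant graph of order $3^a$ have twins?

The problem of describing the sedentary integral circulant graphs of even order, posed in \cite{MMN}, is not settled here. Our hardness result does not apply to it, since for integral graphs the torus in Lemma~\ref{lem:torus} has dimension at most one.

Finally, the graphs in Theorem~\ref{thm:main} are dense. Is sedentariness still $\AR$-complete for graphs of bounded degree, or for trees?

\end{document}
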